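\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\Lm}{\mathfrak{m}}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Equations for some nilpotent varieties: a short proof]
{A short proof of the Johnson--Sommers theorem on equations for nilpotent varieties}
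\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Orb$ be the Richardson orbit attached to a set of orthogonal short simple roots of a complex simple Lie algebra. Johnson and Sommers found minimal generators for the ideal of $\overline\Orb$. We give a shorter proof of their theorem. One Koszul complex on the Springer resolution, together with an induction on the squared length of a weight, shows in all types at once that the ideal is generated by copies of the representation whose highest weight is the dominant short root. The redundant generators are then identified using Euler's formula and regular elements of the Weyl group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\Lg$ be a complex simple Lie algebra of rank $n$, with adjoint group $G$ and Killing form $(\cdot,\cdot)$. Fix a maximal torus $T$ with Lie algebra $\Lh$ and Weyl group $W$, and simple roots $\Pi=\{\alpha_1,\dots,\alpha_n\}$ numbered as in Bourbaki. Let $B\supset T$ be the Borel subgroup corresponding to the \emph{negative} roots, and let $\Ln$ be the nilradical of its Lie algebra. A subset $\Omega\subset\Pi$ determines a parabolic subgroup $P_\Omega\supset B$, whose Lie algebra has nilradical $\Ln_\Omega\subset\Ln$. We write $V_\lambda$ for the simple module of highest weight $\lambda$, $\theta$ for the highest root, and $\phi$ for the dominant short root. If $\Lg$ is simply laced, all roots count as short.

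Let $\Lm\subset S\Lg^*$ be the ideal of the origin, and put $R=(S\Lg^*)^G$ and $R_+=R\cap\Lm$. Choose fundamental invariants $f_1,\dots,f_n$ of degrees $d_1\le\dots\le d_n$. The exponents of $\Lg$ are the numbers $m_i=d_i-1$. By a theorem of Kostant \cite{Kos63}, $R_+$ generates the ideal of the nilpotent cone $\Nil$.

\subsection{}
Throughout, $\Theta\subset\Pi$ is a set of $s\ge1$ pairwise orthogonal short simple roots, and $\Orb_\Theta$ is the dense orbit in $G\cdot\Ln_\Theta$. Its ideals in $\CC[\Nil]$ and in $S\Lg^*$ are denoted by $I_\Theta$ and $J_\Theta$. Broer found generators of these ideals for $s=1$, where $\Orb_\Theta$ is the subregular orbit \cite{Bro93}, and he proved that $\overline\Orb_\Theta$ is normal for all $s$ \cite{Bro94}. Generators for all $s$ are due to Weyman in type $A$ \cite{Wey89,Wey02} and to Johnson and Sommers in general \cite{JS}.

\subsection{}\label{kostant}
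For $\lambda\in\{\phi,\theta\}$, let $M_\lambda$ be the graded space of $G$-equivariant polynomial maps $\Nil\to V_\lambda$. The span of the components of a polynomial map $F$ is written $[F]$. Since $V_\lambda$ is self-dual, $F\mapsto[F]$ matches the homogeneous lines in $M_\lambda$ with the copies of $V_\lambda$ in $\CC[\Nil]$; copies are always taken to be homogeneous.

By the \emph{degrees} of a graded space we mean those of a homogeneous basis. The degrees of $M_\lambda$ are the generalized exponents of $V_\lambda$. We use the following results from \cite{Kos63}.
\begin{itemize}
\item The dimension of $M_\lambda$ is $\dim V_\lambda^T$, and its largest degree is the height $\Ht(\lambda)$.
\item The gradients $\nabla f_1,\dots,\nabla f_n$ are linearly independent at each regular element of $\Lg$. They form an $R$-basis of the equivariant polynomial maps $\Lg\to\Lg$, and they restrict to a basis of $M_\theta$.
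\end{itemize}
Thus $M_\theta$ has degrees $m_1,\dots,m_n$. Let $m^\phi_1\le\dots\le m^\phi_r$ be the degrees of $M_\phi$, where $r$ is the number of short simple roots.

\subsection{}
The orbits $\Orb_\Theta$ are divided into two families in \cite[\S1.4]{JS}. We use the explicit list given there as the definition.

\begin{definition}
The \emph{second family} consists of the orbit $E_6$ in type $E_7$ and the following orbits in type $D_n$: those with partition $[2n-2s+1,2s-3,1,1]$ for $2\le s\le n/2$, and the two very even orbits $[n,n]$ for $n$ even. All other $\Orb_\Theta$ form the \emph{first family}. Put $m_\Theta=m^\phi_{r-s+1}$ in the first family and $m_\Theta=m^\phi_{\lceil r/2\rceil}$ in the second.
\end{definition}

\begin{theorem}[Johnson--Sommers \cite{JS}]\label{main}
\leavevmode
\begin{enumerate}
\item The least degree in which $I_\Theta$ contains a copy of $V_\phi$ is $m_\Theta$. Let $V$ be such a copy.
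\item If $s\ge2$, then $I_\Theta$ contains a copy $V'\ne V$ of $V_\phi$ in degree $m^\phi_{r-s+2}$.
\item Bases of $V$ and $V'$ together minimally generate $I_\Theta$ for the orbits
\begin{itemize}
\item $E_6(a_3)$ in $E_6$; \ $E_7(a_3)$, $E_6(a_1)$ in $E_7$; \ $E_8(a_3)$, $E_8(a_4)$ in $E_8$;
\item $[2n-2s+1,2s-3,1,1]$ in $D_n$, with $s\ge3$.
\end{itemize}
For every other $\Orb_\Theta$, a basis of $V$ minimally generates $I_\Theta$.
\item Arbitrary homogeneous lifts to $S\Lg^*$ of the generators in {\rm(3)}, together with $n-s$ fundamental invariants, minimally generate $J_\Theta$. In the first family these invariants have degrees $d_1,\dots,d_{n-s}$. In the second they have degrees $d_1,\dots,d_{n-s+1}$ with $d_{\lceil n/2\rceil}$ left out.
\end{enumerate}
\end{theorem}

\subsection{}
The main point is that copies of $V_\phi$ generate $I_\Theta$. Johnson and Sommers prove this by adding the roots of $\Theta$ one at a time. That leads to line bundles on the cotangent bundles of several partial flag varieties. These are handled with Broer's parabolic vanishing theorem \cite{Bro94}, the $A_2$- and $A_3$-moves of \cite{Som09}, an analysis of the local shape of the Dynkin diagram, and a second induction to show that the resulting modules are generated in lowest degree.

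We impose all the roots of $\Theta$ at once and stay on $G/B$. The Koszul complex that does this, and the vanishing it requires, go back to Broer's proof of normality \cite{Bro94}; see also \cite{Tho00} and \cite[\S4.2]{Hag09}, where the vanishing is expressed through the combinatorial height of a weight. Our observation is that the induction which proves the vanishing also shows that the \emph{last group not forced to vanish} is generated by copies of $V_\phi$ (\S\ref{coho}). These are exactly the groups from which $I_\Theta$ is built (\S\ref{sufficient}).

To pass to minimal generators, \cite{JS} relies on a theorem of De Concini, Papi and Procesi \cite{DPP}, whose proof includes computer calculations, and on folding for the non-simply-laced types. In \S\ref{invariants} we replace these by Euler's formula and by evaluation at a regular eigenvector of $W$. The type of $\Lg$ enters only in \S\ref{cases}, where the lists in the theorem are read off. Several arguments in the last two sections are adapted from \cite{JS}, as indicated there, but no result of that paper is assumed.

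\section{Cohomological statements}\label{coho}

Let $N$ be a $B$-module with a compatible action of $S\Lg^*$. It defines an equivariant sheaf on $G\times^B\Lg\simeq G/B\times\Lg$. Hence $H^i(N):=H^i(G/B,N)$ is a $G$-module with a compatible action of $S\Lg^*$, and long exact sequences respect both actions. For $\mu$ in the root lattice and $\beta\in\Pi$, set
\[
H^i(\mu)=H^i(S\Ln^*\otimes\CC_\mu),\qquad
H^i_\beta(\mu)=H^i(S\Ln_{\{\beta\}}^*\otimes\CC_\mu).
\]
The Springer resolution gives $H^0(0)=\CC[\Nil]$. We will not need to keep track of gradings on these modules.

We recall four standard facts. First, Broer \cite[Theorem 2.4 and Proposition 2.6]{Bro93} showed that
\begin{gather}
H^i(\mu)=0\quad\text{for $\mu$ dominant and $i>0$},\label{vanishing}\\
H^0(\phi)\text{ is generated over $S\Lg^*$ by }H^0(G/B,\CC_\phi)\simeq V_\phi.\label{generation}
\end{gather}
The second statement also follows from the first; see Remark \ref{rem}.

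Second, the coordinate $x_\beta\in\Ln^*$ of weight $\beta\in\Pi$ spans a $B$-stable line and cuts out $\Ln_{\{\beta\}}$. Multiplication by $x_\beta$ gives a long exact sequence
\begin{equation}\label{les}
\cdots\to H^i(\mu+\beta)\to H^i(\mu)\to H^i_\beta(\mu)\to H^{i+1}(\mu+\beta)\to\cdots.
\end{equation}

Third, suppose that $\langle\mu,\beta^\vee\rangle=-a<0$. Then for all $i$,
\begin{equation}\label{demazure}
H^i_\beta(\mu)=0\ \text{ if }a=1,\qquad
H^i_\beta(\mu)\simeq H^{i-1}_\beta\bigl(\mu+(a-1)\beta\bigr)\ \text{ if }a\ge2.
\end{equation}
This is the rank one case of Bott's theorem \cite{Dem76}, applied along the $\mathbb P^1$-bundle $G\times^B\Ln_{\{\beta\}}\to G\times^{P_{\{\beta\}}}\Ln_{\{\beta\}}$. The isomorphism is $S\Lg^*$-linear because the map to $\Lg$ factors through the base of this bundle.

Fourth, as in \cite{Hes80}, Euler characteristics are weight multiplicities:
\begin{equation}\label{euler}
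\sum_i(-1)^i\dim\Hom_G(V_\lambda,H^i(\mu))=\dim V_\lambda^\mu,
\end{equation}
where $V^\mu_\lambda$ is the $\mu$-weight space. Indeed, Bott's theorem turns the left side into $\sum_{w\in W}\operatorname{sgn}(w)\dim(S\Ln^*)^{w(\lambda+\rho)-\rho-\mu}$, with $\rho$ the half-sum of the positive roots, and this is Kostant's formula for the right side.

Call a $G$-equivariant $S\Lg^*$-module \emph{$\phi$-generated} if it is generated by its $V_\phi$-isotypic component. The zero module is allowed. If $N'\to N\to N''\to0$ is exact and $N'$ and $N''$ are $\phi$-generated, then so is $N$, because the isotypic component of $N$ maps onto that of $N''$.

Put $q(\mu)=(\mu,\mu)/(\phi,\phi)$. If $\beta\in\Pi$ and $\langle\mu,\beta^\vee\rangle=-a$, then
\begin{equation}\label{norm}
q(\mu+j\beta)=q(\mu)-j(a-j)\,q(\beta).
\end{equation}
Since $q(\beta)\in\{1,2,3\}$, it follows that $q$ takes integer values on the root lattice.

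\begin{theorem}\label{top}
Let $\mu$ be a nonempty sum of positive roots, and let $k=q(\mu)$. Then $H^i(\mu)=0$ for $i\ge k$, and $H^{k-1}(\mu)$ is $\phi$-generated.
\end{theorem}

\begin{proof}
We use induction on $k$ and, among the finitely many $\mu$ with a given $k$, descending induction on height.

Suppose that $\mu$ is dominant. By \eqref{vanishing}, only $H^0(\mu)$ for $k=1$ needs attention. Since $\phi$ is the least nonzero dominant weight in the root lattice, we have $(\mu-\phi,\phi)\ge0$, and so $q(\mu)\ge1+q(\mu-\phi)$. Thus $k=1$ forces $\mu=\phi$, and \eqref{generation} applies.

Otherwise choose $\beta\in\Pi$ with $\langle\mu,\beta^\vee\rangle=-a<0$. The theorem holds for $s_\beta\mu=\mu+a\beta$, which has the same length as $\mu$ and greater height. If $a=1$, then $H^i(\mu)\simeq H^i(s_\beta\mu)$ by \eqref{les} and \eqref{demazure}, and we are done.

Let $a\ge2$, put $\nu=\mu+(a-1)\beta$, and let $i\ge k-1$. By \eqref{norm} we have $q(\mu+\beta)=q(\nu)\le k-1$. By induction, the groups $H^i(\mu+\beta)$, $H^{i+1}(\mu+\beta)$ and $H^i(\nu)$ therefore vanish. Hence
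\[
H^i(\mu)\simeq H^i_\beta(\mu)\simeq H^{i-1}_\beta(\nu),
\]
and the sequence \eqref{les} for $\nu$ becomes
\[
H^{i-1}(\nu)\to H^i(\mu)\to H^i(s_\beta\mu)\to0.
\]
By induction, $H^{i-1}(\nu)$ and $H^i(s_\beta\mu)$ are zero for $i\ge k$ and $\phi$-generated for $i=k-1$. The same is then true of $H^i(\mu)$.
\end{proof}

\begin{remark}\label{rem}
For completeness, here is a derivation of \eqref{generation} from \eqref{vanishing}. Let $\mu$ be a short root. Repeating the step $a=1$ above gives $H^*(\mu)\simeq H^*(\phi)$ if $\mu$ is positive, and $H^*(\mu)\simeq H^*(-\beta)$ for some short $\beta\in\Pi$ if $\mu$ is negative. For $i\ge1$ we have $H^i(-\beta)\simeq H^i_\beta(-\beta)\simeq H^{i-1}_\beta(0)$, which is a quotient of $H^{i-1}(0)$ since $H^i(\beta)=0$.

So for every weight $\mu$ of $V_\phi$, the module $H^2(\mu)$ is zero and $H^1(\mu)$ is generated by $G$-invariants. Filtering $E=\ker(V_\phi\to\CC_\phi)$ by weights, we find that $H^1(S\Ln^*\otimes E)$ is generated by invariants. This module is the cokernel of $\CC[\Nil]\otimes V_\phi\to H^0(\phi)$. By \eqref{vanishing} and \eqref{euler}, $H^0(\phi)$ has no nonzero invariants, so the cokernel is zero.
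\end{remark}

\section{Sufficient generators}\label{sufficient}

For $\lambda\in\{\phi,\theta\}$, let $K_\lambda\subset M_\lambda$ be the graded subspace of maps that vanish on $\Orb_\Theta$. Its dimension is the multiplicity of $V_\lambda$ in $I_\Theta$.

\begin{proposition}\label{generate}
The ideal $I_\Theta$ is $\phi$-generated, and $\dim K_\phi=\dim K_\theta=s$.
\end{proposition}

\begin{proof}
The subspace $\Ln_\Theta\subset\Ln$ is cut out by the coordinates $x_\alpha$ with $\alpha\in\Theta$. Their Koszul complex is a $B$-equivariant resolution
\[
0\to C_s\to\dots\to C_1\to C_0\to S\Ln_\Theta^*\to0,\qquad
C_k=\bigoplus_{\Omega\subset\Theta,\ |\Omega|=k}S\Ln^*\otimes\CC_{\alpha_\Omega},
\]
where $\alpha_\Omega$ is the sum of the roots in $\Omega$. These roots are short and orthogonal, so $q(\alpha_\Omega)=|\Omega|$. For $k\ge1$, Theorem \ref{top} thus says that $H^i(C_k)=0$ for $i\ge k$ and that $H^{k-1}(C_k)$ is $\phi$-generated.

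The image $Z_k$ of $C_k$ in $C_{k-1}$ has the same two properties. This follows by descending induction on $k$, starting from $Z_{s+1}=0$, since for $i\ge k-1$ we have the exact sequence
\[
H^i(C_k)\to H^i(Z_k)\to H^{i+1}(Z_{k+1})\to0.
\]
Now $H^0(Z_1)$ is the kernel of $\CC[\Nil]\to\CC[G\times^B\Ln_\Theta]$, which is $I_\Theta$. So $I_\Theta$ is $\phi$-generated.

As $Z_1$ has no higher cohomology, \eqref{euler} gives
\[
\dim K_\lambda=\sum_{\emptyset\ne\Omega\subset\Theta}(-1)^{|\Omega|-1}\dim V_\lambda^{\alpha_\Omega}.
\]
A short root has multiplicity one in both $V_\phi$ and $V_\theta$. If $|\Omega|\ge2$, then $\alpha_\Omega$ has disconnected support, so it is not a root and is not a weight of either module. The sum is therefore $s$.
\end{proof}

\section{Invariants}\label{invariants}

We now decide which generators can be dropped. The next lemma, and the criterion \eqref{criterion} drawn from it, are a variant of \cite[Proposition 4.2]{JS}. Stating the lemma for an arbitrary ideal is what lets us treat all types together.

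\begin{lemma}\label{gradient}
Let $\La\subset S\Lg^*$ be a $G$-stable homogeneous ideal containing $R_+$, and let $f\in R_+$ be homogeneous. Then $[\nabla f]\subset\La$ if and only if $f\in\Lm\La$.
\end{lemma}

\begin{proof}
Let $d=\deg f$. Euler's formula $d\cdot f(x)=(x,\nabla f(x))$ gives one implication.

Conversely, let $f\in\Lm\La$. The multiplication map $\Lg^*\otimes\La\to\Lm\La$ is onto, hence onto on invariants. So $f(x)=(x,F(x))$ for an equivariant map $F:\Lg\to\Lg$ of degree $d-1$ with $[F]\subset\La$. Write $F=\sum p_i\nabla f_i$ with $p_i\in R$ homogeneous of degree $d-d_i$. Then $f=\sum d_ip_if_i$. On $\Nil$ all the $f_i$ vanish, and so does $p_i$ unless $d_i=d$. Hence $\nabla f=\sum d_ip_i\nabla f_i=d\cdot F$ on $\Nil$. Since $\La$ contains the ideal of $\Nil$, we get $[\nabla f]\subset\La$.
\end{proof}

\begin{proposition}\label{lift}
Choose $n-s$ of the $f_i$ whose gradients form a basis of $M_\theta/K_\theta$. Together with any homogeneous lifts of a minimal set of homogeneous generators of $I_\Theta$, they minimally generate $J_\Theta$.
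\end{proposition}

\begin{proof}
Since $I_\Theta=J_\Theta/(R_+)$, there is an exact sequence
\[
0\to R_+/(R_+\cap\Lm J_\Theta)\to J_\Theta/\Lm J_\Theta\to I_\Theta/\Lm I_\Theta\to0.
\]
By Lemma \ref{gradient}, the map $f\mapsto\nabla f$ identifies the first term with $M_\theta/K_\theta$. The graded Nakayama lemma finishes the proof.
\end{proof}

Let $U_i\subset\CC[\Nil]$ be the copy of $V_\theta$ given by $\nabla f_i$; it lies in degree $m_i$. An integer $d$ is a \emph{regular number} if some $w\in W$ has an eigenvector in $\Lh$ that lies on no root hyperplane and whose eigenvalue is a primitive $d$th root of unity.

\begin{proposition}\label{containment}
\leavevmode
\begin{enumerate}
\item If $U_k\subset(U_l)$, then $m_k-m_l+1$ is an exponent.
\item Suppose that $d_k$ is a regular number that occurs only once among the $d_i$. If $m_l+m_n<2d_k$, then $U_k\subset(U_l)$.
\end{enumerate}
\end{proposition}

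\begin{proof}
Put $g_i=(\nabla f_i,\nabla f_l)$, an invariant of degree $m_i+m_l$. Let $\La\subset S\Lg^*$ be the ideal generated by $R_+$ and $[\nabla f_l]$, so that $\Lm\La=\Lm R_++\Lm[\nabla f_l]$. The invariants in the first summand form $R_+^2$. Those in the second are the functions $(F,\nabla f_l)$ with $F:\Lg\to\Lg$ equivariant, that is, the $R$-linear combinations of the $g_i$. By Lemma \ref{gradient},
\begin{equation}\label{criterion}
U_k\subset(U_l)\iff f_k\in R_+^2+\CC g_1+\dots+\CC g_n.
\end{equation}
As $f_k\notin R_+^2$, the right side requires $d_k=m_i+m_l$ for some $i$. This proves (1).

For (2), take a regular $v\in\Lh$ with $wv=\zeta v$, where $w\in W$ and $\zeta$ has order $d_k$. A homogeneous invariant vanishes at $v$ unless $d_k$ divides its degree. The vectors $\nabla f_i(v)$ are independent and fixed by $T$, so they form a basis of $\Lh$. Since the Killing form is nondegenerate on $\Lh$, we have $g_i(v)\ne0$ for some $i$. The degree of this $g_i$ is a positive multiple of $d_k$ and is less than $2d_k$, so it equals $d_k$. But every element of $R_+^2$ of degree $d_k$ vanishes at $v$. Hence $g_i$ is a nonzero multiple of $f_k$ modulo $R_+^2$, and \eqref{criterion} applies.
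\end{proof}

The Coxeter number $d_n$ is regular and occurs once among the $d_i$ \cite{Kos59}. Also, $14$ is regular for $E_7$ and $24$ is regular for $E_8$ \cite[\S5.4]{Spr74}. Since $m_l+m_n<2d_n$, $9+17<28$ and $17+29<48$, we obtain:
\begin{equation}\label{three}
\begin{aligned}
&U_n\subset(U_l)\text{ for all }l;\\
&\text{in $E_7$, the copy in degree $13$ lies in the ideal of the copy in degree $9$;}\\
&\text{in $E_8$, the copy in degree $23$ lies in the ideal of the copy in degree $17$.}
\end{aligned}
\end{equation}
The first line reflects the well-known nondegeneracy underlying flat invariants \cite{SYS80}, and evaluating invariants at a Coxeter eigenvector is a classical device \cite{Kos59}.

\section{Proof of Theorem \ref{main} and explicit generators}\label{cases}

\subsection{Reduction}
It is enough to verify two statements for each orbit.
\begin{enumerate}
\item[(A)] For $\lambda\in\{\phi,\theta\}$, the degrees of $K_\lambda$ are the $s$ largest degrees of $M_\lambda$ in the first family. In the second family, where $\phi=\theta$, they are $m_{\lceil n/2\rceil}$ followed by the $s-1$ largest exponents.
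\item[(B)] For the orbits listed in Theorem \ref{main}(3), $I_\Theta=(V,V')$ and $V'\not\subset(V)$. For the others, $I_\Theta=(V)$.
\end{enumerate}
Parts (1) and (2) of the theorem follow from (A). Given (B), the module $I_\Theta/\Lm I_\Theta$ contains $V$, which lies in the lowest degree of $I_\Theta$. For the listed orbits it is a quotient of $V\oplus V'$ strictly larger than $V$, so it is $V\oplus V'$. For the others it is $V$. This is part (3). Part (4) then follows from Proposition \ref{lift} and (A) for $\lambda=\theta$.

By Proposition \ref{generate}, any $s$ independent elements of $K_\lambda$ form a basis, and the components of a basis of $K_\phi$ generate $I_\Theta$. Note also that $K_\lambda$ can only grow when $\Theta$ is enlarged.

The names of the orbits come from the standard theory in \cite[Chapters 7 and 8]{CM}. The orbit $\Orb_\Theta$ depends only on the $W$-conjugacy class of $\Theta$. In classical types its partition is given by the rules for induced orbits. An orbit whose weighted Dynkin diagram is $0$ on $\Theta$ and $2$ elsewhere is equal to $\Orb_\Theta$.

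Let $\Ht_\Theta(\mu)$ be the sum of the coefficients in $\mu$ of the simple roots outside $\Theta$. The next lemma is a form of an observation of Kostant, used for the same purpose in \cite{Ric87} and \cite{JS}.

\begin{lemma}\label{height}
Every homogeneous $F\in M_\lambda$ of degree $m>\Ht_\Theta(\lambda)$ lies in $K_\lambda$.
\end{lemma}

\begin{proof}
The function $\Ht_\Theta$ is at most $\Ht_\Theta(\lambda)$ on the weights of $[F]$ and at least $m$ on the weights of $S^m\Ln_\Theta^*$. So $[F]$ restricts to zero on $\Ln_\Theta$.
\end{proof}

\subsection{The case $s=1$}
Every simple root occurs in $\phi$ and in $\theta$, so $\Ht_\Theta(\lambda)<\Ht(\lambda)$. By Lemma \ref{height} and \S\ref{kostant}, $K_\lambda$ is spanned by an element of $M_\lambda$ of top degree. This gives (A) and (B), and it settles types $B_n$, $F_4$ and $G_2$ entirely. From now on $s\ge2$.

\subsection{Types $A_n$ and $C_n$}
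In the classical types we use the same matrix equations as \cite{JS}. Let $X$ denote a variable element of $\Nil$ in the defining representation.

In type $A_n$ the maps $X,X^2,\dots,X^n$ form a basis of $M_\theta$. In type $C_n$ the maps $X,X^3,\dots,X^{2n-1}$ form a basis of $M_\theta$, and $X^2,X^4,\dots,X^{2n-2}$ form a basis of $M_\phi$, where $V_\phi$ is the space of traceless self-adjoint matrices. In each case the maps are nonzero, have distinct degrees, and are of the right number.

The partition of $\Orb_\Theta$ is $[n+1-s,s]$ in type $A_n$ and $[2n-2s,2s]$ in type $C_n$. Let $p$ be its largest part. The powers $X^j$ with $j\ge p$ vanish on $\Orb_\Theta$, and they are the top $s$ members of each basis. This gives (A). Since $X^j=X^{j-p}X^p$, we get $I_\Theta=(V)$ with $V=[X^p]$.

\subsection{Type $D_n$}
Realize $\Lg$ as the skew-symmetric matrices of size $2n$, with $n\ge4$. The gradients of $\tr X^2,\dots,\tr X^{2n-2}$ and $\Pf X$ give, up to scalars, the basis
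\[
X,\ X^3,\ \dots,\ X^{2n-3},\ Y
\]
of $M_\theta$. Here $Y$ is the Pfaffian adjugate of $X$, of degree $n-1=m_{\lceil n/2\rceil}$. Its entries are, up to sign, the principal Pfaffians of size $2n-2$, so $Y$ vanishes exactly where $X$ has rank less than $2n-2$. Moreover $XY=\Pf(X)\cdot1$, which is zero on $\Nil$. There are three cases.

\subsubsection{$\Theta$ does not contain both $\alpha_{n-1}$ and $\alpha_n$, and $s<n/2$}
The partition is $[p,2s+1]$ with $p=2n-2s-1>n-1$. The $s$ maps $X^p,X^{p+2},\dots,X^{2n-3}$ vanish on the orbit. So (A) holds, and $I_\Theta=(V)$ with $V=[X^p]$.

\subsubsection{$\Theta$ contains $\alpha_{n-1}$ and $\alpha_n$}\label{fork}
Here $2\le s\le n/2+1$, and the partition is $[p,2s-3,1,1]$ with $p=2n-2s+1\ge n-1$. Matrices in the orbit have rank $2n-4$, so the $s$ maps
\[
Y,\ X^p,\ X^{p+2},\ \dots,\ X^{2n-3}
\]
form a basis of $K_\theta$. Their degrees are $n-1$ and the $s-1$ largest exponents. If $s>n/2$, then $p\le n$ and these are the $s$ largest exponents. This proves (A).

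We have $I_\Theta=(V,V')$ with $V=[Y]$ and $V'=[X^p]$. If $s=2$, then $V'=U_n\subset(V)$ by \eqref{three}. If $s\ge3$, then $V'\not\subset(V)$, because $Y$ vanishes on the orbit $[2n-3,1,1,1]$ and $X^p$ does not.

When $p=n-1$, any two distinct copies in degree $n-1$ have the same sum as $V$ and $V'$, so they serve equally well. For all other orbits, in any type, the degrees of $K_\phi$ are distinct and there is no choice to make.

\subsubsection{$\Theta$ does not contain both $\alpha_{n-1}$ and $\alpha_n$, and $s=n/2$}
The partition is $[n,n]$ with $n$ even, so $K_\theta$ contains the $s-1$ maps $X^{n+1},\dots,X^{2n-3}$. The set $\Theta$ consists of $\alpha_1,\alpha_3,\dots,\alpha_{n-3}$ and one of $\alpha_{n-1},\alpha_n$. Adjoining the other puts us in \S\ref{fork} with $p=n-1$. Hence the remaining basis element $F$ of $K_\theta$ can be taken in the span of $X^{n-1}$ and $Y$, which proves (A).

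Matrices in the orbit have rank $2n-2$, so $Y\notin K_\theta$ and we may write $F=X^{n-1}+cY$. Then $X^jF=X^{n-1+j}$ on $\Nil$ for $j\ge1$. Therefore $I_\Theta=(V)$ with $V=[F]$.

\subsection{Types $E_6$, $E_7$ and $E_8$}
The exponents and the coefficients of $\theta$ are as follows.
\[
\begin{array}{c|l|l}
 &\text{exponents}&\text{coefficients of }\theta\\ \hline
E_6&1,4,5,7,8,11&1,2,2,3,2,1\\
E_7&1,5,7,9,11,13,17&2,2,3,4,3,2,1\\
E_8&1,7,11,13,17,19,23,29&2,3,4,6,5,4,3,2
\end{array}
\]
There is one conjugacy class of sets $\Theta$ for each possible $s$, except that $E_7$ has two with $s=3$. In the next table each class is represented by the zeros of the weighted Dynkin diagram of its orbit. The last two columns are justified below.
\[
\begin{array}{c|l|l|c|l|l}
\Lg&\Orb_\Theta&\Theta&\Ht_\Theta(\theta)&\text{degrees of }K_\theta&\text{copies needed}\\ \hline
E_6&D_5&3,5&7&8,11&8\\
   &E_6(a_3)&2,3,5&5&7,8,11&7,8\\ \hline
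E_7&E_7(a_2)&4,6&11&13,17&13\\
   &E_7(a_3)&2,3,5&9&11,13,17&11,13\\
   &E_6&2,5,7&11&9,13,17&9\\
   &E_6(a_1)&2,3,5,7&8&9,11,13,17&9,11\\ \hline
E_8&E_8(a_2)&4,6&19&23,29&23\\
   &E_8(a_3)&2,3,5&17&19,23,29&19,23\\
   &E_8(a_4)&2,3,5,7&14&17,19,23,29&17,19
\end{array}
\]

Except for the orbit $E_6$ in $E_7$, exactly $s$ exponents exceed $\Ht_\Theta(\theta)$, and Lemma \ref{height} determines $K_\theta$. For that orbit the lemma supplies the degrees $13$ and $17$. Its set $\Theta$ is contained in the one for $E_6(a_1)$, so the third degree is $9$ or $11$. As in \cite{JS}, we exclude $11$ because Proposition \ref{generate} would then give the distinct orbits $E_6$ and $E_7(a_3)$ the same ideal. Since $9=m_4$, this proves (A).

The last column lists the degrees that remain after discarding the copies made redundant by \eqref{three}. Where two degrees $m<m'$ remain, $m'-m+1$ equals $2$ in $E_6$, equals $3$ in $E_7$, and equals $3$ or $5$ in $E_8$. None of these is an exponent of the algebra in question, so $V'\not\subset(V)$ by Proposition \ref{containment}(1). This proves (B) and completes the proof of Theorem \ref{main}. \qed

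\end{document}
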